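# Universal cellular automata compute where all their simple observables are constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Goles, Meunier, Rapaport and Theyssier showed that an intrinsically universal cellular automaton has hard prediction, invasion and cycle-length problems in the sense of communication complexity. We show that this hardness, and universality itself, survive on one subsystem on which every conserved or monotone density and every non-universal factor is constant. The analogous statement holds for reversible universality.

As applications, we characterise the universal skew products over a non-universal base, and we prove that the chaotic elementary rules 18, 122, 126 and 146 are not even reversible-universal. We also exclude thirteen further rules. Together with earlier results, this leaves eight of the 88 classes of elementary rules as candidates for intrinsic universality.

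## 1. Introduction

All cellular automata (CA) are one-dimensional, and $\sigma(x)_i=x_{i+1}$. "Periodic" means spatially periodic unless stated otherwise.

Write $G\le F$, and say that $F$ *simulates* $G$, if there are $m,t\ge1$, $z\in\mathbb Z$ and an injection $\iota:Q_G\to Q_F^m$, extended by concatenation, such that
$$\sigma^zF^t\iota=\iota G .$$
The set $X=\iota(Q_G^{\mathbb Z})$ is the *code set*. The relation $\le$ is transitive. A *rescaling* of $G$ is a map $\sigma^cG^b$, with $b\ge1$, read on blocks of $a$ cells.

Let $\mathcal C$ be either the class All of all CA or the class Rev of reversible CA. As in [1], $F$ is *$\mathcal C$-universal* if it simulates a rescaling of every $G\in\mathcal C$. These two notions are intrinsic universality and reversible universality. The first implies the second.

Let $F$ have radius $r$, and let $p_u$ be the periodic repetition of a word $u$. In each of the following problems, a word $w$ of length $n$ is split between Alice and Bob at the worst position.

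- $\mathrm{Pred}_F$: find the first letter left after $\lfloor (n-1)/2r\rfloor$ applications of the local rule to $w$.
- $\mathrm{Inv}^u_F$: write $w$ over $p_u$, and decide whether the width of the difference from the orbit of $p_u$ tends to infinity.
- $\mathrm{Cycle}^k_F$: decide whether the eventual temporal period of $p_w$ is at most $k$.

### Previous results

The main theorem of [1], its Corollary 2, says that intrinsic universality forces deterministic communication $\Omega(n)$ for these problems, for some $u$ and $k$. Reversible universality suffices for the first two. The erratum to [1] weakens the bound for Cycle to "not $o(n)$".

Briceño and Meunier [2] extended the method to other simulation relations. Briceño and Rapaport [3] strengthened it by letting the players choose which problem to solve. On the structural side, a Cartesian product is intrinsically universal only if one of its components is [4].

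Meunier [5] excluded 55 of the 88 classes of elementary rules. Eight more entries of his residual list are covered by known arguments: 33 and 164 (equivalent to 218) in [1], 152 and 204 in [5] itself, and the permutive rules 30, 45, 106 and 154. This leaves 25 classes.

### New results

A *homomorphism* from $F$ to a CA $H$ is a continuous shift-commuting map $\pi$ with $\pi F=H\pi$. It need not be onto.

A *Lyapunov density* of $F$ is a real function $\mu$ of finitely many coordinates whose spatial mean satisfies $\bar\mu(Fx)\le\bar\mu(x)$ for all periodic $x$. Additive conservation laws are examples.

**Theorem 1.** Let $F$ be $\mathcal C$-universal. Then $F$ simulates a $\mathcal C$-universal automaton $U\in\mathcal C$ on a code set $X$ with the following properties.

- **(a)** Every Lyapunov density of $F$ has the same mean on all periodic points of $X$.
- **(b)** Every homomorphism from $F$ to a CA that is not $\mathcal C$-universal is constant on $X$.
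- **(c)** Restricted to instances from $X$, the problems $\mathrm{Pred}_F$ and $\mathrm{Inv}_F^u$, for some $u$, need $\Omega(n)$ bits, even for unbounded-error randomized protocols. If $\mathcal C=\mathrm{All}$, the same holds for $\mathrm{Cycle}^k_F$ for every sufficiently large $k$, with $n$ ranging over the multiples of a fixed integer.

"From $X$" means that $w$ occurs in $X$ (for Pred), or that the initial configuration is a translate of a point of $X$ (for Inv and Cycle).

Part (c) contains the theorem of [1] as corrected by its erratum. The main novelty is (a) and (b), where one set $X$ serves for all observables of all radii. To refute universality, Alice and Bob may now assume that all these observables are fixed in advance. Moreover, $U$ is again universal, so the theorem can be reapplied to observables that exist only on $X$.

The restriction on $n$ in (c) is necessary. Add to a universal CA a static binary layer, and a spreading state that appears wherever two adjacent bits agree. The result is still universal, but its Cycle problems are constant for every odd $n$.

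**Theorem 2.** None of the elementary rules
$$3,\ 6,\ 11,\ 14,\ 18,\ 26,\ 35,\ 43,\ 57,\ 58,\ 62,\ 74,\ 122,\ 126,\ 134,\ 142,\ 146$$
is reversible-universal.

With the results quoted above, an intrinsically universal elementary rule must be, up to reflection and exchange of states, one of
$$9,\ 22,\ 25,\ 37,\ 41,\ 54,\ 73,\ 110 .$$
We do not decide these eight. The simplest cases of Theorem 2, such as rule 3, may be folklore.

### Results used without proof

- **(F1)** There is a reversible CA that is reversible-universal (Durand-Lose [6]; see also [4]).
- **(F2)** Every CA $G$ is a subautomaton of a CA $G'$ whose limit set $\bigcap_n G'^n(Q_{G'}^{\mathbb Z})$ contains $Q_G^{\mathbb Z}$. This is proved in [7], in the section "Hiding the limit set", using Kari's firing squad [8].
- **(F3)** The inner product modulo 2 of two $N$-bit vectors needs $N/2-O(1)$ bits in any private-coin protocol with error below $1/2$ (Forster [9]).

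## 2. A normal form

A *partitioned* CA has states $\Sigma^3$, viewed as three tracks $v\in\{-1,0,1\}$, and has the form $P=\gamma\circ M$. Here $M$ moves track $v$ by $v$ cells, and $\gamma:\Sigma^3\to\Sigma^3$ is applied in every cell.

**Lemma 3.** Every CA $G$ is simulated by a partitioned CA. If $G$ is reversible, $\gamma$ can be taken bijective.

*Proof.* This is the standard compute-and-uncompute argument. Let $r\ge1$ be a radius for $G$, and also for $G^{-1}$ if it exists. Put $y=Gx$. We use $3r$ stages, and every symbol carries its stage number. Initially cell $i$ holds $x_i$.

A cell holding the window $x_{[i-k,i+k]}$ can *grow* it by sending it on all three tracks. The symbols it receives then determine, and are determined by, the window of radius $k+1$.

If $k\ge1$, it can *shrink* the window by sending to cell $i+v$ the subwindow of radius $k-1$ centred at $i+v$. The symbols sent determine the old window, and those received are copies of the new one.

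First grow the $x$-window to radius $r$, which determines $y_i$. Next shrink it to radius 0 while growing a $y$-window to radius $r$. Finally discard $x_i$ and shrink the $y$-window to radius 0.

If $G$ is reversible, the discarded $x_i$ is determined by the $y$-window. The map from received triples to sent triples is then injective on the triples that occur, and it extends to a permutation. ∎

Given $P$, let $A=\Sigma\sqcup\{0,\star\}$, where $0$ is the blank. Let $\bar P$ be the partitioned CA on $A^3$ that applies $\gamma$ on $\Sigma^3$ and the identity elsewhere. It is reversible if $\gamma$ is bijective.

Put the cells of a $P$-configuration at the multiples of $k$, with blanks between them. Three symbols of $\Sigma$ then share a cell only at times divisible by $k$. This *spaced code* $\iota_k$ therefore satisfies
$$\bar P^k\iota_k=\iota_kP\qquad(k\ge1).\tag{1}$$

We recover the following fact, known for intrinsic universality [4].

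**Lemma 4.** If $F$ is $\mathcal C$-universal, then $G\le F$ for every $G\in\mathcal C$.

*Proof.* Take $G\le P$ from Lemma 3. Some rescaling $K=\sigma^c\bar P^b$, on $a$-blocks, satisfies $K\le F$. The map $K^a$ differs from $\bar P^{ab}$ by a shift of whole blocks. So (1) with $k=ab$ gives $P\le K$. ∎

## 3. The scattering automaton

The idea of letting a pattern disperse and then editing it with particles sent from afar comes from the physically universal automata of Schaeffer and of Salo and Törmä [10]. We use it to destroy invariants.

Fix a partitioned $P$. Define $S$ by adding two control tracks to $\bar P$:

- a *label* in $\mathrm{Sym}(A^3)$, moving at velocity $2$, with the identity as blank;
- a *trigger* bit, moving at velocity $-2$, with 0 as blank.

One step of $S$ applies $\bar P$ to the data and moves the controls. Then, in each cell whose trigger is 1, it applies the label to the data. If $\gamma$ is bijective, $S$ is reversible.

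Configurations of $P$ and $\bar P$ are regarded as configurations of $S$ with blank controls. Write $\mathbf 0$ for the blank configuration and $\Omega$ for the limit set of $P$.

**Proposition 5.**

1. Every Lyapunov density $\mu$ of $S$ has mean $\mu(\mathbf 0)$ on every periodic point of $\Omega$.
2. If $\pi$ is a homomorphism from $S$ to $H$, then $P\le H$ or $\pi$ is constant on $\Omega$.

*Proof.* A *packet* is a finitely supported configuration that is blank outside one data track. The map $S$ merely translates a packet. We write $+$ for the superposition of configurations with disjoint supports.

**Step 1: scattering.** Let $x\in\Omega$, and let $x^{[N]}$ equal $x$ on $[-N,N]$ and be blank elsewhere. Under $\bar P$ the support of each track moves rigidly. Hence $x^{[N]}$ evolves into a sum of three arbitrarily distant packets.

It also evolves *from* such sums. By compactness, choose $x^0=x,x^1,\dots$ with $Px^{s+1}=x^s$. We construct $y^0=x^{[N]},y^1,\dots$ with $\bar Py^{s+1}=y^s$ such that:

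- track $v$ of $y^s$ holds symbols of $\Sigma$ on $[-N-vs,N-vs]$ and is blank elsewhere;
- $y^s$ agrees with $x^s$ on $I_s=[-N+s,N-s]$, which is empty for $s>N$.

The cells of $y^s$ that lie in $\Sigma^3$ are exactly those of $I_s$. Replace them by the corresponding cells of $Mx^{s+1}$, and apply $M^{-1}$. The result is a suitable $y^{s+1}$.

**Step 2: interventions.** Consider a packet on track $v$ and its site initially at $j$. Add a label $g$ at $j+(v-2)\tau$ and a trigger at $j+(v+2)\tau$. They meet only at time $\tau$, at that site, where $g$ is applied. Afterwards they move away from the data and from each other, unchanged.

We may also add a symbol $\star$ on a data track $u\ne v$ at $j+(v-u)\tau$. It reaches the same cell at time $\tau$, with no earlier interaction. For large $\tau$, all the added objects are initially far from the packet and from one another.

**Step 3: densities.** For finitely supported $y$, put
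$$E(y)=\sum_{i\in\mathbb Z}\bigl(\mu(\sigma^iy)-\mu(\mathbf 0)\bigr).$$
This quantity is shift-invariant and additive on sufficiently distant summands. Repeating $y$ with a long period shows that $E(Sy)\le E(y)$.

Let $w,w'$ be packets on the same track that differ at one site. An intervention turns $w$ into a translate of $w'$. The controls contribute equally to $E$ before it and long after it, so $E(w')\le E(w)$. By symmetry $E(w')=E(w)$. Hence $E$ vanishes on all packets.

Step 1 now gives $0\ge E(x^{[N]})\ge0$ for every $x\in\Omega$. If $x$ is periodic, then
$$E(x^{[N]})=2N\bigl(\bar\mu(x)-\mu(\mathbf 0)\bigr)+O(1).$$
This proves assertion 1.

**Step 4: homomorphisms.** Let $\pi$ have radius $R$, and write $y\sim y'$ if $\pi y=\pi y'$. This relation is preserved by $S$ and by translations. It is also local. If the supports of $y_1,y_1'$ are at distance more than $2R$ from those of $y_2,y_2'$, then
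$$y_1+y_2\sim y_1'+y_2'\iff y_1\sim y_1'\ \text{ and }\ y_2\sim y_2'.\tag{2}$$
So we may apply the same intervention to both sides of an equivalence: add distant controls, iterate, and delete the controls once they are distant again.

For $a\in\Sigma^3$, let $[a]$ have $a$ at the origin and blanks elsewhere. Suppose first that the $[a]$ are pairwise inequivalent. Then $a\mapsto\pi([a])_{[-R,R]}$ is an injective block code. Up to translation it equals $\pi\iota_k$ with $k=2R+1$. By (1), $H^k\pi\iota_k=\pi\iota_kP$, so $P\le H$.

Otherwise $[a]\sim[b]$ for some $a\ne b$. Let the tracks separate and apply (2). We obtain two different one-symbol packets on the same track that are equivalent.

Fix any data track $u$. Intervene with a permutation that sends the first of these two cell contents to a lone $\star$ on track $u$, and the second to the blank cell. This shows that a lone $\star$, on any data track and at any position, is equivalent to $\mathbf 0$.

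Now let $w$ be a packet on track $v$, with a non-blank symbol $c$ at site $j$. Add a distant $\star$ on a track $u\ne v$ as in Step 2. By (2), $w+\star\sim w$. Intervene with the transposition that exchanges the blank cell with the cell holding just $c$ on track $v$ and $\star$ on track $u$.

On the left side, $c$ and $\star$ are erased. On the right side, nothing changes. So erasing a symbol preserves the class of a packet, and every packet is equivalent to $\mathbf 0$.

By (2) and Step 1, $x^{[N]}\sim\mathbf 0$ for every $x\in\Omega$ and every $N$. By continuity $\pi x=\pi\mathbf 0$. ∎

### Proof of Theorem 1(a) and (b)

Choose a $\mathcal C$-universal $U\in\mathcal C$: take $F$ itself if $\mathcal C=\mathrm{All}$, and use (F1) otherwise. There is $U'\in\mathcal C$ that simulates $U$ inside its limit set. This is (F2) in the first case, and $U'=U$ works in the second. Lemmas 3 and 4 give
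$$U\le U'\le P\le S\le F.$$
A simulation maps the limit set into the limit set, so the code set of $U$ in $P$ lies in $\Omega$. Let $X$ be its image in $F$.

Let the last simulation have data $(\iota,m,t,z)$. If $\mu$ is a Lyapunov density of $F$, then
$$x\mapsto \frac1m\sum_{j=0}^{m-1}\mu(\sigma^j\iota x)$$
is a Lyapunov density of $S$, with mean $\bar\mu(\iota x)$. Proposition 5(1) gives (a).

If $\pi$ is a homomorphism from $F$ to $H$, then $\pi\iota$ is a homomorphism from $S$ to the rescaling $\sigma^zH^t$ on $m$-blocks. If $\pi$ is not constant on $X$, Proposition 5(2) gives $U\le P\le H$. Then $H$ is $\mathcal C$-universal, which proves (b). ∎

The next corollary extends the theorem on Cartesian products to skew products.

**Corollary 6.** Suppose $B$ is not $\mathcal C$-universal.

1. No CA with a finite-to-one homomorphism to $B$ is $\mathcal C$-universal.
2. Let $F$ be a two-layer CA whose first layer evolves autonomously by $B$. Then $F$ is $\mathcal C$-universal if and only if there are $m,t,z$ and a configuration $b=\sigma^mb=\sigma^zB^tb$ such that $\sigma^zF^t$, restricted to first layer $b$ and read on $m$-blocks, is $\mathcal C$-universal.

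*Proof.* Assertion 1 follows from (b), since $X$ is infinite. For assertion 2, let $b$ be the constant value of the first layer on $X$. The restricted automaton then simulates $U$. Conversely, $F$ simulates every such restricted automaton. ∎

## 4. Proof of Theorem 1(c)

We adapt the circulating tracks of [1]. A cell of the test automaton $T$ is either a *wall* holding one bit, or a *belt cell* holding an upper and a lower symbol from $\{0,1,\#\}$. Upper symbols move right and lower symbols move left. A symbol that would enter a wall changes lane instead.

Before each move, a wall between two belt cells reads the upper symbol on its left and the lower symbol on its right. If it reads $(1,1)$, it flips its bit. If it reads $\#$ on its left and its bit is 1, it *fires*. The effect of firing depends on the class.

- For Rev, there is an extra track of signal bits, moved one cell right at the start of each step. Firing flips the signal bit at the wall. This $T$ is a composition of bijections.
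- For All, firing turns the wall into a state $K$ that spreads at speed 1 in both directions.

The *background* consists of belt cells holding zeros, with no signal.

For $a,b\in\{0,1\}^{2\ell-1}$, define $x(a,b)$ by putting walls with bit 0 at $0$ and $\pm(\ell+1)$ in the background. Each enclosed belt has $2\ell$ slots. Load the belts so that the central wall reads $(a_s,b_s)$ at step $s<2\ell$, and $(\#,0)$ at step $2\ell$. The negative cells depend only on $a$, and the others only on $b$.

Let $e$ be the inner product of $a$ and $b$ modulo 2. If $e=0$, nothing ever fires, and the temporal period is exactly $2\ell$. If $e=1$, the central wall fires at step $2\ell$, and nothing else fires before step $6\ell$.

Since $T\le U$, there is a simulation $(\iota,m,t,z)$ of $T$ by $F$ whose code set lies in $X$. By (F3), it suffices to recover $e$ from each problem with $\ell=\Theta(n)$.

**Invasion.** Let $u$ encode a background cell, and pad the input with background. At times divisible by $t$, the width of the difference is bounded if $e=0$ and tends to infinity if $e=1$. A width grows by at most $2r$ per step, so the same holds along all times.

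**Prediction.** Write $\lfloor(n-1)/2r\rfloor=qt+s$ with $0\le s<t$, and take $\ell=\lfloor q/4\rfloor$. Let $y_0$ be the background. Let $y_1$ be the background with one signal at 0 (for Rev), or with $K$ on $(-\infty,0]$ (for All).

For large $\ell$, the configuration $T^qx(a,b)$, seen from cell $q-2\ell$, agrees with $y_e$ within distance $\ell/2$. Since $Ty_0\ne Ty_1$, the configurations $F^s\iota y_0$ and $F^s\iota y_1$ differ at some cell depending only on $s$.

So for large $n$, one specified cell of $F^{qt+s}\iota x(a,b)$ determines $e$. Use as input the window of length $n$ that predicts this cell. It straddles the origin, because $e$ depends on both $a$ and $b$. Split it there.

**Cycle length.** Place $x(a,b)$ on a ring of $n/m$ cells, with $\ell=\lfloor(n/m-4)/2\rfloor$, and call the result $x$. Fix $k\ge|Q_F|^m$.

If $e=1$, the $F$-orbit of $\iota x$ reaches a configuration of spatial period $m$. Its eventual temporal period is then at most $k$.

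If $e=0$, then $\iota x$ is temporally periodic. A temporal period $p\le k$ would give $T^{pm}x=\sigma^{zp}x$. Walls do not move, so $z=0$ once $\ell>|z|k$. Then $2\ell$ divides $pm$, which is impossible for large $\ell$. ∎

**The new condition is strictly stronger.** The spreading version of $T$ satisfies all three lower bounds, by the proof just given. But it has no code set as in Theorem 1.

Indeed, the indicators of non-$K$ cells and of walls are Lyapunov densities. By (a), $K$ cannot occur in $X$, and either no code word contains a wall or every code word does. So on $X$, either $T$ is a product of shifts or some power of $T$ is the identity. Both are excluded by the following consequence of (c).

> $(*)$ If $G^n(x)_0$ depends on a number of cells bounded independently of $n$, then $\mathrm{Pred}_G$ costs $O(1)$ bits, so $G$ is not reversible-universal.

## 5. Elementary rules: two tools and rule 18

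From now on, *universal* means reversible-universal. A configuration is *recurrent* if it is both spatially and temporally periodic.

Suppose $F$ is universal, and let $X$ be the code set of a reversible universal CA in $F$. The periodic points of $X$ are dense in $X$, and they are recurrent by reversibility.

Also, $X$ contains a code set for $\sigma\times\sigma^{-1}$, where finite perturbations travel at two different velocities. This has two consequences.

- No identity $F^px=\sigma^qx$ with $p\ge1$ holds throughout $X$.
- $F$ is not permutive in its leftmost or rightmost variable, since one end of every finite perturbation would then have a fixed velocity. In particular, rules 90 and 154 are not universal.

**Lemma 7.** $F$ is not universal in either of the following cases.

1. Every recurrent configuration satisfies one of finitely many identities $F^px=\sigma^qx$ with $p\ge1$.
2. $F$ agrees with a non-universal CA $H$ on all but finitely many recurrent configurations of $F$.

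*Proof.* In case 1, finitely many closed shift-invariant sets cover $X$. One of them contains a point whose $\sigma^m$-orbit is dense in $X$, and so contains $X$. In case 2, $F^t=H^t$ on a dense subset of $X$, hence on $X$. This makes $H$ universal. ∎

### Rule 18

Rule 18 maps exactly $001$ and $100$ to 1. If consecutive 1s stand at $p<q$ with $q-p\ge3$, they have *children* at $p+1$ and $q-1$ respectively. These children are all the 1s of the next configuration.

A *kink* is an odd distance between consecutive 1s [11]. Rule 18 agrees with rule 90 on configurations without kinks. The idea of linearising it by inserting a zero at each kink is due to Jen [12].

Suppose $F=F_{18}$ is universal.

**Step 1: all code words begin with 1.** Take a reversible universal partitioned $P$. Encode a state $a$ by three cells of $\bar P$: a blank, a lone $\star$ on the stationary track, and $a$. As in (1), this is a simulation with time 3.

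Compose it with $\bar P\le F$. The first two cells have different codes, so all resulting code words have a common prefix containing a 1. After translating the code set, we may assume that they all begin with 1.

**Step 2: all code words have the same number of kinks.** For $x$ in the code set, label the 1 at position $p$ by an integer $h(p)$. Put $h(0)=0$, and let $h$ increase by 1 across each kink and stay constant across each even distance. Let children inherit their parents' labels.

Inherited labels are nondecreasing from left to right. The difference of two of them has the parity of the corresponding distance. So on a periodic configuration, the number of kinks per period is at most the total label increase per period, which is the initial number of kinks.

Thus the number of kinks in $w1$, as a function of the code word $w$, is a Lyapunov density of $P$. Apply Theorem 1(a) to $P$. We obtain a simulation $(\iota,m,t,z)$ by $F$ of a reversible universal $V$, in which every code word $w$ begins with 1 and $w1$ has exactly $\kappa$ kinks. Identify configurations of $V$ with their codes.

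The number of kinks cannot increase, and it is the same at all times divisible by $t$. So the inequality above is always an equality. At every time, therefore, the inherited labels increase by exactly 1 across kinks and by 0 elsewhere. This holds for periodic points of the code set, and by locality for all its points.

**Step 3: a linear factor.** *Stretch* a labelled configuration by moving the 1 at $p$ to $p+h(p)$. Distances 1 and 2 become 2, and distances at least 3 become even distances at least 4.

A pair of consecutive 1s thus has children between them before stretching exactly when it does after stretching. Hence the stretched orbit evolves by rule 90, and stretching preserves parenthood.

Let $J(x)$ be the stretch of $x$. It is a block code from words of length $m$ to words of length $m+\kappa$. Let $d(x)$ be the inherited label of the 1 at position $z$ of $F^tx$. This 1 is the origin of $Vx=\sigma^zF^tx$, so
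$$J(Vx)=\sigma^{z+d(x)}F_{90}^tJ(x).$$

The function $d$ is continuous. The 1 at position $z+m$ of $F^tx$ has label $d(x)+\kappa$, so $d(\sigma^mx)=d(x)$. Hence $d$ is constant. Therefore $J$ is a homomorphism from $V$ to a rescaling of rule 90, which is not universal.

**Step 4: contradiction.** Apply Theorem 1(b) to $V$. It simulates a universal $V'$ on a set where $J(x)$ equals one fixed configuration $y$. On this set, the stretched orbit and its parenthood relation do not depend on $x$.

A code word of $V^nx$ is determined by the labels of the 1s in the corresponding stretched block. There are at most $m$ of these. Up to the constant $nd$, each label is the initial label of a fixed ancestor in $y$. That initial label is determined by the one code word of $x$ containing the ancestor.

So each cell of $V^nx$ is determined by at most $m$ cells of $x$, at positions independent of $x$. Each cell of each iterate of $V'$ therefore depends on boundedly many cells. This contradicts $(*)$, and rule 18 is not universal. ∎

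## 6. The other rules of Theorem 2

After each rule we list the triples that it maps to 1. A *run* is a maximal block of equal symbols. Recurrent configurations are viewed on a ring, and the two constant ones are ignored. We repeatedly use the fact that a monotone quantity is constant along a recurrent orbit. An argument ending in a list of identities, or in agreement with another rule, is completed by Lemma 7.

### Relatives of rule 18

**Rule 126** (all but 000 and 111). The map $D(x)_i=x_i\oplus x_{i+1}$ is two-to-one. With $d=Dx$,
$$(DF_{126}x)_i=(d_{i-1}\vee d_i)\oplus(d_i\vee d_{i+1})=F_{18}(d)_i .$$
Corollary 6(1) applies.

**Rule 146** (001, 100, 111). The only preimage of $111$ is $11111$. Going backwards in time, a recurrent configuration containing $111$ is constant. On all others, the rule agrees with rule 18.

**Rule 122** (all but 000, 010 and 111). Suppose $Fx$ has zeros at $0,2,\dots,2k$ and a 1 between them. The triples of $x$ centred at these zeros overlap, so they are all $111$ or all of the form $0{*}0$. The first case produces no 1. So $x$ has zeros at $-1,1,\dots,2k+1$ and a 1 between them.

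Going backwards, a recurrent configuration containing $010$ vanishes on a parity class. On such configurations $F(x)_i=x_{i-1}\vee x_{i+1}$, so it must be alternating. On all other recurrent configurations, the rule agrees with rule 126.

### Rules with few travelling waves

**Rule 3** (000, 001). We have $F^2(x)_i=x_{i-1}\vee(x_{i-2}\wedge x_i)\ge x_{i-1}$. Counting 1s gives $F^2x=\sigma^{-1}x$ on recurrent configurations.

**Rule 184** (011, 100, 101, 111), a known case that we need. Every $00$ in $Fx$ comes from a $00$ one cell to the left, and every $11$ from a $11$ one cell to the right. On a recurrent orbit all of them persist. The two kinds would eventually overlap, so only one kind occurs. Hence $Fx=\sigma^{\pm1}x$.

**Rules 43** (000, 001, 011, 101) **and 142** (001, 010, 011, 111). Rule 43 preserves the centre exactly on $011$ and $100$. Rule 142 changes it exactly on $001$ and $110$. So $D$ maps them to rule 184 and its mirror image respectively, and Corollary 6(1) applies.

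**Rules 11** (000, 001, 011) **and 14** (001, 010, 011). The image of rule 11 avoids $101$, and there it agrees with rule 43. The image of rule 14 avoids $111$, and there it agrees with rule 142.

**Rule 57** (000, 011, 100, 101). Cut $x$ into pairs of runs $0^a1^b$. For $a,b\ge2$, the images are
$$0^a1^b\mapsto1^{a-1}010^{b-1},\quad 0^a1\mapsto1^{a-1}00,\quad 01^b\mapsto110^{b-1},\quad 01\mapsto10.$$
Only the first case changes the number of runs, and it increases it. So that case never occurs on a recurrent orbit. The other cases do not increase the sum of squared run lengths, and they decrease it if a run has length at least 3. So recurrent configurations avoid $000$ and $111$, and on them the rule agrees with rule 184.

**Rule 35** (000, 001, 101). At each step every run changes colour, and every 0-run of length at least 2 gives one cell to its left neighbour. Follow one run, and let $n$ be its length at the times when it is a 0-run. Two steps send $n$ to $\max(n-1,1)+\varepsilon$, where $\varepsilon\in\{0,1\}$ records whether it receives a cell. So $\max(n,2)$ is nonincreasing, hence constant.

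If some run has $n\ge3$, it always receives, so its right neighbour always gives. By periodicity, a run that always gives must always receive. So all runs always give, and $F^2x=\sigma^{-1}x$. Otherwise the orbit avoids $000$, hence also $11$, and $Fx=\sigma x$.

**Rule 58** (001, 011, 100, 101). The image has one 0-run for each 1-run, and one more for each 0-run of length at least 3. So recurrent configurations avoid $000$. On them the rule agrees with rule 59, which is rule 35 with the states exchanged.

**Rules 6** (001, 010) **and 134** (001, 010, 111). For rule 134 the only preimage of $111$ is $11111$, so it reduces to rule 6.

In the image of rule 6, the 1-runs are $1$ and $11$. Call a 1-run *tight* if exactly one zero precedes it, and *loose* otherwise. A loose run moves its left end one cell left and switches between $1$ and $11$. A tight $1$ stays, and a tight $11$ dies. Runs are never created or merged, so none dies on a recurrent orbit. If no run is ever tight, then $F^2x=\sigma^2x$.

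Otherwise, call the 1-run to the left of a given one its *leader*. The number $g$ of zeros between them evolves by
$$g'=\max(g-1,1)+2\,[\text{the leader is }11].$$
If a run is tight at time $\tau+2$, its leader is therefore $1$ at times $\tau$ and $\tau+1$. So the leader was tight at time $\tau$, two cells further left.

All runs have the same mean velocity, so they are tight equally often, and the converse implication also holds. A run's history is determined by its tight times and its position at one of them. Each run thus repeats its leader's history two steps later and two cells to the right. Hence $F^2x=\sigma^{-2}x$.

**Rule 74** (001, 011, 110). Use the moving frame $\Phi=\sigma^{-1}F$. A 1-run $[s,e]$ produces a 1 at $s$ if it is loose, and 1s at $s+1$ and $e+1$ if $e>s$. Offspring of different runs never touch. So recurrent configurations have 1-runs of length at most 3, with the following images, written from position $s$.

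| run | loose | tight |
|---|---|---|
| 1 | 1 | 0 |
| 11 | 111 | 011 |
| 111 | 1101 | 0101 |

The number of *long* 1-runs, those of length at least 2, cannot increase. So $111$ is never tight. The number of loose isolated 1s cannot increase either, so these stay forever. Every other isolated 1 is the tail of a newly produced $1101$.

If no long run is ever tight, then $\Phi^2x=x$. Otherwise all long runs have the same positive mean velocity, so there is no permanent isolated 1. The configuration then consists of objects $11$, $111$ and $1101$. By the table, the gap between an object and its leader obeys
$$g'=\max(g-1,1)+2\,[\text{the leader is }1101].$$

An object that is loose at time $\tau$ is $1101$ at time $\tau+1$ or $\tau+2$. So if an object is tight at time $\tau+3$, its leader was tight at time $\tau$. If the leader then began at $s$, it ends at $s+4$ at time $\tau+3$, and the object begins at $s+6$. As for rule 6, counting gives the converse implication, and $\Phi^3x=\sigma^{-6}x$.

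**Rule 62** (all but 000, 110 and 111). The 0-runs of $Fx$ are the long 1-runs of $x$ without their first cell, and the interiors of the 0-runs of length at least 3. Such a run is followed in $Fx$ by an isolated 1 exactly when it comes from a long 1-run followed by $000$. So the number of long 1-runs increases by the number of occurrences of $01000$, and recurrent orbits avoid $01000$.

A 0-run of length at least 5 would now produce $01000$. So 0-runs have length at most 4, and 1-runs have length at most 5. A *station* at $p$, with load $b\in\{0,1\}$, is a run of one of three types:

- (I) an isolated 1 at $p$, followed by exactly $1+b$ zeros;
- (II) a 1-run $[p-1,p+2+b]$;
- (III) a 0-run $[p,p+2+b]$.

Type II becomes III, and III becomes I, with the same $p$ and $b$. Two consecutive isolated 1s would produce a 1-run of length at least 6, so they do not occur. Hence type I becomes II with the same $p$ and $b$, unless exactly two zeros precede it, in which case its load increases. Stations do not merge and loads never decrease, so this exception does not occur.

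A *glider* is a 1-run of length 3, or a 0-run of length 2 that does not follow an isolated 1. Gliders evolve by $[q,q+2]\to[q+1,q+2]\to[q+1,q+3]$, so they visit every cell. They therefore cannot coexist with a station.

If there is a station, all runs other than those described in (I)–(III) are $11$ or $0$. The stations then determine the configuration, and $F^3x=x$. If there is no station, then 1-runs have length 2 or 3, 0-runs have length 1 or 2, and $F^2x=\sigma^{-1}x$.

### Rule 26

Rule 26 maps 001, 011 and 100 to 1. It differs from rule 154 only on $111$. Put $\Phi=\sigma^{-1}F$. Then $\Phi(x)_i$ equals $x_i$ if $x_{i-2}=0$, equals $1-x_i$ if $x_{i-2}x_{i-1}=10$, and equals 0 if $x_{i-2}x_{i-1}=11$.

Consider a recurrent orbit containing $111$, on a ring of even length. Group the 1s into maximal sequences of consecutive 1s whose positions have equal parity. If group $k$ starts at $L_k$, its *word* is
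$$w_k=x_{L_k}x_{L_k+2}\cdots x_{L_{k+1}-1}.$$
Regard a word of length $n$ as an element of $\mathbb F_2[Y]/(Y^n)$. Call a word of length 1 a *token*, and any other word *long*.

The map $\Phi$ multiplies each word by $1+Y$, with one exception. If $w_{k-1}$ is a token and $w_{k-2}$ ends in 1, the leading 1 of $w_k$ is also erased. Call this a *hit* on $w_k$. Hits are exactly the occurrences of $111$.

The number of words cannot increase, so no word becomes zero. In particular, tokens are never hit. After a hit, the leading zeros of $w_k$ pass to $w_{k-1}$. This destroys one token and creates at most one, so by recurrence it always creates one. Thus every hit has the form
$$(1,\ 1^{n-1}0)\longmapsto(10^{n-1},\ 1).$$
We view this as a token hopping over a long word, which keeps its length $n$ and is reset to the polynomial 1.

Suppose a long word of length $n$ is hit at successive times $\tau$ and $\tau+\Delta$. Then $(1+Y)^\Delta\equiv1+Y^{n-1}\pmod{Y^n}$. Hence
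$$n-1\ \text{ is the largest power of 2 dividing }\Delta.\tag{3}$$

In particular, $\Delta\ge n-1$. So the word to the left of the token that hopped at time $\tau$ ends in 0 at times $\tau+1,\dots,\tau+n-1$. At time $\tau+n$ it ends in 1, being either $(1+Y)^{n-1}$ or a new token. The token therefore hits the next long word at time $\tau+n$, at a position $2n-1$ cells further right.

Tokens keep their order, and on a recurrent orbit they all keep hopping. So the hit times of the next long word are exactly those of this one, delayed by $n$. By (3), it has the same length. Thus all long words have a common length $n$, and
$$\Phi^nx=\sigma^{1-2n}x.\tag{4}$$

Now suppose rule 26 is universal, with $X$ as in Section 5. If no periodic point of $X$ has $111$ in its orbit, then rule 154 performs the same simulation, which is impossible.

Otherwise, some finite sequence of code words forces a hit on a word of a specific length $n$. The periodic points containing this sequence are dense in $X$, and they all satisfy (4) with this $n$. So (4) holds throughout $X$, which is also impossible. This completes the proof of Theorem 2. ∎
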